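# Exact classical ground state and onset of helical order in the coupled-tetrahedra systems Cu₂Te₂O₅X₂ (X = Br, Cl)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Prompted by the incommensurate order of Cu₂Te₂O₅X₂, we determine analytically which order follows from its halogen-mediated exchange network. For the eight tabulated *ab initio* couplings we find the exact classical ground state of both compounds. It is commensurate and noncollinear. For the leading couplings we derive a closed, necessary and sufficient condition for its global stability. Beyond this threshold a helical modulation lowers the energy, driven by the long bond $J_r$. A selection rule, valid also for spin-1/2 tetrahedra in the random phase approximation, gives the ordering vector the handedness found in most crystals. For weak intra-tetrahedral exchange this vector tends to $(-\frac15,\frac25,\frac12)$, close to the measured values.

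---

The oxohalides Cu₂Te₂O₅X₂ consist of Cu₄ tetrahedra [1] and order at 11.4 K (Br) and 18.2 K (Cl) [2], with the bromide apparently near a quantum critical point [3]. Valentí, Saha-Dasgupta, Gros and Rosner [4] showed by downfolding that rings of four halogen ions couple the tetrahedra strongly (see also [5]). They obtained the hopping integrals but left the ordered state open.

Neutron diffraction later revealed helices [6,7] with the wave vectors

$$\mathbf k'_{\rm Cl}=2\pi(-0.150,\,0.422,\,\tfrac12),\qquad \mathbf k'_{\rm Br}=2\pi(-0.172,\,0.356,\,\tfrac12).\tag{1}$$

Their in-plane components lie on no symmetry line. The inequivalent mirror image, with $k_x>0$, is seen less often. Zaharko *et al.* [7] asked which couplings produce these structures. Jensen [8] showed that a tetramer mean-field and random phase approximation (RPA) accounts for the main features of the helix, though not for all of the dynamics [9]. We therefore claim no priority for the finding that coupled tetrahedra can order helically. To our knowledge, however, no exact ground state, phase boundary or selection rule has been given for this network.

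Here we derive all three. We use the Luttinger–Tisza bound [10] and minimize it analytically over the whole Brillouin zone, so that no magnetic unit cell or spiral form is assumed.

**Crystal structure.-** The space group is $P\bar4$. In the setting of Refs. [6,7], the Cu ions 1, 2, 3, 4 lie at

$$(p_1,-p_2,p_3),\quad(-p_1,p_2,p_3),\quad(-p_2,-p_1,-p_3),\quad(p_2,p_1,-p_3)$$

relative to the center $\mathbf r=(n_x,n_y,n_z)$ of a tetrahedron, with $(p_1,p_2,p_3)\approx(0.230,0.047,0.158)$. Rahaman *et al.* [11] list bond lengths for eight of the nine hoppings of Ref. [4]. These lengths identify the bonds in Table I. Like them, we omit the ninth hopping $t_v$, for which $t_v^2\le0.09\,t_1^2$.

TABLE I. Bonds, lengths for X = Cl (Å), and hoppings (meV) [4,11]. An entry (i,j)–(k,l) stands for four bonds.

| | Bonds | Length | $t$ (Br) | $t$ (Cl) |
|---|---|---|---|---|
| $J_1$ | $(1,2)_{\bf r}$–$(3,4)_{\bf r}$ | 3.23 | 80 | 98 |
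| $J_2$ | $1_{\bf r}$–$2_{\bf r}$, $3_{\bf r}$–$4_{\bf r}$ | 3.59 | 4 | 0 |
| $J_x$ | $1_{\bf r}$–$2_{\bf r+\hat x}$, $4_{\bf r}$–$3_{\bf r+\hat y}$ | 4.16 | −16 | −10 |
| $J_z$ | $(1,2)_{\bf r}$–$(3,4)_{\bf r+\hat z}$ | 5.02 | 11 | 12 |
| $J_a$ | $(1_{\bf r+\hat y},2_{\bf r+\hat x})$–$(4_{\bf r},3_{\bf r+\hat x+\hat y})$ | 6.02 | −30 | −29 |
| $J_c$ | $i_{\bf r}$–$i_{\bf r+\hat z}$ | 6.32 | −48 | −45 |
| $J_d$ | $1_{\bf r+\hat y}$–$2_{\bf r+\hat x}$, $4_{\bf r}$–$3_{\bf r+\hat x+\hat y}$ | 8.03 | −73 | −80 |
| $J_r$ | $1_{\bf r}$–$2_{\bf r+\hat y}$, $3_{\bf r}$–$4_{\bf r+\hat x}$ | 9.05 | −35 | −48 |

The couplings $J_a$ and $J_d$ run along the edges and diagonals of the halogen rings.

**Effective model.-** We consider $H=\sum_{\rm bonds}J_{ij}\,\mathbf S_i\cdot\mathbf S_j$ with all $J_{ij}\ge0$, on a periodic lattice with even side lengths. Unless stated otherwise, the spins are three-component unit vectors. We define

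$$K=J_1-J_z,\quad D=J_d-J_a,\quad \mu=J_r-J_x,\quad \Omega=\sqrt{4K^2+\mu^2},$$

and assume $K,D,J_c>0$ and $J_cK\ge J_1J_z$. The *ab initio* values $J=4t^2/U$ meet these assumptions.

The energy is a sum, over wave vectors and spin components, of the forms

$$\begin{aligned}h_{\bf k}(s)={}&{\rm Re}\big[(J_1+J_ze^{ik_z})\,\overline{(s_1+s_2)}\,(s_3+s_4)+J_a\bar PP'\\&+\gamma\,\bar s_1s_2+\gamma'\bar s_4s_3\big]+J_c\cos k_z\,|s|^2 ,\end{aligned}$$

where $P=s_1e^{ik_y}+s_2e^{ik_x}$, $P'=s_4+s_3e^{i(k_x+k_y)}$, and

$$\begin{aligned}\gamma&=J_2+J_xe^{ik_x}+J_re^{ik_y}+J_de^{i(k_x-k_y)},\\ \gamma'&=J_2+J_xe^{ik_y}+J_re^{-ik_x}+J_de^{i(k_x+k_y)}.\end{aligned}\tag{2}$$

Suppose that for some $\lambda$

$$h_{\bf k}(s)+\tfrac12(\lambda+J_a+2J_c)|s|^2\ge0\quad\text{for all }\mathbf k,s.\tag{3}$$

By Parseval's identity the energy per cell is then at least $-2(\lambda+J_a+2J_c)$. Equality holds exactly for configurations built from zero modes of (3).

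We reduce (3) to a scalar inequality. The bound ${\rm Re}\,\bar PP'\ge-\frac12(|P|^2+|P'|^2)$ removes $J_a$ from (3) and replaces $J_d$ by $D$ in (2). With this replacement let

$$g=\lambda+{\rm Re}(\gamma e^{2i\alpha}),\qquad g'=\lambda+{\rm Re}(\gamma'e^{2i\beta}),$$

and suppose that both are positive for all angles. At fixed $|s_1+s_2|$, the terms containing only $s_1,s_2$ are smallest for $(s_1,s_2)\propto(\lambda-\gamma,\lambda-\bar\gamma)$, so that $|s_1|=|s_2|$. The same holds for the other pair. At $k_z=\pi$ it therefore suffices to take

$$s=(\rho e^{-i\alpha},\ \rho e^{i\alpha},\ -\rho'e^{i\beta},\ -\rho'e^{-i\beta})\tag{4}$$

with real $\rho,\rho'$. The form becomes $\rho^2g+\rho'^2g'-4K\rho\rho'C$, where $C=\cos\alpha\cos\beta$. It is nonnegative if

$$\Phi\equiv gg'-4K^2C^2\ge0.\tag{5}$$

For $k_z\ne\pi$, both $g$ and $g'$ increase by $\kappa=2J_c(1+\cos k_z)>0$, while $|J_1+J_ze^{ik_z}|^2\le K^2+\kappa K$. Equation (5) gives

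$$(g+\kappa)(g'+\kappa)\ge4K^2C^2+4\kappa K|C|+\kappa^2>4(K^2+\kappa K)C^2 .$$

Thus (5), for all angles and all $k_x,k_y$, implies (3). Every zero mode then has $k_z=\pi$.

**Commensurate ground state.-** Let $\rho_\pm=\sqrt{(\Omega\pm\mu)/2\Omega}$, let $\mathbf e_1,\mathbf e_2,\mathbf e_3$ be orthonormal, and consider

$$\begin{aligned}\mathbf S_1=\mathbf S_2&=(-1)^{n_z}\big[\rho_+(-1)^{n_y}\mathbf e_1+\rho_-(-1)^{n_x}\mathbf e_2\big],\\ \mathbf S_3=\mathbf S_4&=-(-1)^{n_z}\big[\rho_-(-1)^{n_y}\mathbf e_1+\rho_+(-1)^{n_x}\mathbf e_2\big].\end{aligned}\tag{6}$$

This state combines $\mathbf Q_1=(0,\pi,\pi)$ and $\mathbf Q_2=(\pi,0,\pi)$. Its energy per cell is $-2(J_d-J_2+2J_c+\Omega)$. With $B_\nu=J_\nu(\Omega-J_\nu)$ and $q=2D(\Omega-J_r-J_x)$, define

$$\eta=\frac{5B_r+2B_x+10J_rJ_x+4J_2(\Omega+J_r+J_x+2D)}{4K^2}+\frac{B_r+B_x+4J_rJ_x}{q}.$$

*(A) If $\Omega>J_r+J_x+2J_2$ and $\eta<1$, then (6) is a ground state, and every ground state contains only $\mathbf Q_1$ and $\mathbf Q_2$. For $\mu\neq0$ the ground state is unique up to a global rotation.*

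To prove this, take $\lambda=D-J_2+\Omega$ and write $(k_x,k_y)=(-x,\pi-y)$. We trade $x,y$ for

$$\phi=\alpha-\tfrac12(x-y),\qquad\psi=\beta-\tfrac12(x+y),$$

and put $u=\sin\phi$, $v=\sin\psi$, $w^2=u^2+v^2$ and $z^2=1-C^2$. We also introduce

$$\sigma=2\alpha+\beta-\phi,\quad\delta=2\beta-\alpha-\psi,\quad\sigma'=\alpha+\psi,\quad\delta'=\beta-\phi .$$

Then

$$\begin{aligned}g&=\Omega+O+2Du^2-2J_2\sin^2\alpha,& O&=J_x\cos(\sigma'-\delta')-J_r\cos(\sigma-\delta),\\ g'&=\Omega+O'+2Dv^2-2J_2\sin^2\beta,& O'&=J_r\cos(\sigma+\delta)-J_x\cos(\sigma'+\delta'),\end{aligned}$$

and $g,g'>0$ by hypothesis.

The key inequality is

$$\sin^2(2\alpha+\beta)+\sin^2(2\beta-\alpha)\le5z^2 .\tag{7}$$

To see it, note that the vector $(\sin\alpha\cos\beta,\ \cos\alpha\sin\beta,\ \sin\alpha\sin\beta)$ has length $z$. The two sines are its scalar products with $(2\cos\alpha,\cos\alpha,-\sin\alpha)$ and $(-\cos\beta,2\cos\beta,\sin\beta)$. The Gram matrix $G$ of these two vectors satisfies

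$$5-G=\begin{pmatrix}4\sin^2\alpha&\sin\alpha\sin\beta\\ \sin\alpha\sin\beta&4\sin^2\beta\end{pmatrix}\ge0,$$

which proves (7).

Now let $T_r=\sin^2\sigma+\sin^2\delta$, $T_x=\sin^2\sigma'+\sin^2\delta'$, and

$$T=\sin^2(\alpha+\beta)+\sin^2(\alpha-\beta)+\sin^2(2\alpha-\phi+\psi)+\sin^2(2\beta-\phi-\psi).$$

The addition theorems give

$$\begin{aligned}O+O'&=-2J_r\sin\sigma\sin\delta+2J_x\sin\sigma'\sin\delta'\ge-J_rT_r-J_xT_x,\\ \mu^2+OO'&=J_r^2T_r+J_x^2T_x-J_rJ_xT .\end{aligned}\tag{8}$$

We expand $gg'$, using $|O|,|O'|\le J_r+J_x$ and $\sin^2\alpha+\sin^2\beta\le2z^2$. With $F=4K^2z^2+qw^2$, the result is

$$\Phi\ge F-B_rT_r-B_xT_x-J_rJ_xT-4J_2(\Omega+J_r+J_x+2D)z^2 .$$

From (7), the subadditivity of $|\sin|$ and the Cauchy–Schwarz inequality we get

$$\begin{aligned}T_r&\le(\sqrt5\,z+w)^2\le\Big(\frac5{4K^2}+\frac1q\Big)F,\\ T_x&\le(\sqrt2\,z+w)^2\le\Big(\frac2{4K^2}+\frac1q\Big)F,\\ T&\le2z^2+(2\sqrt2\,z+2w)^2\le\Big(\frac{10}{4K^2}+\frac4q\Big)F .\end{aligned}$$

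Hence $\Phi\ge(1-\eta)F\ge0$, and (6) attains the resulting energy bound.

A zero mode requires $z=w=0$. This leaves $(\rho_+,\rho_+,-\rho_-,-\rho_-)$ at $\mathbf Q_1$ and $(\rho_-,\rho_-,-\rho_+,-\rho_+)$ at $\mathbf Q_2$. Unit spin length forces their vector amplitudes to be orthogonal and, if $\rho_+\ne\rho_-$, to have length one. This proves (A).

TABLE II. The criterion for $J=4t^2/U$. Energies are in meV for $U=4$ eV. The last two columns do not depend on $U$.

| | $K$ | $D$ | $\mu$ | $\Omega$ | $\eta$ | $\arctan(\mu/2K)$ |
|---|---|---|---|---|---|---|
| Br | 6.279 | 4.429 | 0.969 | 12.595 | 0.70 | 4.4° |
| Cl | 9.460 | 5.559 | 2.204 | 19.048 | 0.78 | 6.6° |

Table II shows that (6) is the exact ground state for both *ab initio* parameter sets. The last column is the angle between $\mathbf S_1$ and $-\mathbf S_3$.

**Onset of helical order.-** We now drop the weak in-plane couplings, setting $J_2=J_x=J_a=0$, and write $J=J_r>0$. The stability boundary can then be found exactly.

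*(B) The state (6) is the ground state on all lattices if and only if*

$$\boxed{\ \frac{4K^2}{J_r^2}\ \ge\ 15+\frac{4\sqrt{4K^2+J_r^2}}{J_d}+\frac{K^2}{J_d^2}\ }\tag{9}$$

*If (9) fails, a state with a long-wavelength helical modulation has lower energy on large lattices.*

Condition (9) reads $M\le\Omega^2/J^2$, with $M=16+4\Omega/D+K^2/D^2$. Assume it holds. Then $J\le\Omega/4$ and $J\le2D$.

Let $p=\Omega+O$ and $p'=\Omega+O'$, both at least $\Omega-J$, and write $pp'=4K^2(1-\epsilon)$. With $S=|\sin\sigma|$ and $S'=|\sin\delta|$, Eq. (8) gives

$$4K^2\epsilon=2\Omega J\sin\sigma\sin\delta-J^2(S^2+S'^2)\le2J(\Omega-J)SS'.\tag{10}$$

Setting $m=2K^2/(Dp')$ and $m'=2K^2/(Dp)$, we have

$$\frac{\Phi}{4K^2}\ge z^2+\frac{u^2}{m}+\frac{v^2}{m'}-\epsilon.$$

For $\epsilon\le0$ this is positive unless $z=w=0$. So let $\epsilon>0$. Then $\sin\sigma\sin\delta>0$, and (8) gives $p+p'\le2\Omega$.

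Define

$$Y=\tfrac15\sin^2(2\alpha+\beta)+\frac{u^2}{m},\qquad Y'=\tfrac15\sin^2(2\beta-\alpha)+\frac{v^2}{m'}.$$

By (7), $\Phi/4K^2\ge Y+Y'-\epsilon$. Applying Cauchy–Schwarz to $\sin\sigma=\sin(2\alpha+\beta)\cos\phi-u\cos(2\alpha+\beta)$ yields

$$S^2\le Y(5+m-5mY).$$

In particular $Y\ge S^2/(5+m)$. Inserting this into the bracket gives

$$Y\ge\frac{S^2}{1+n},\qquad n=4+m-e,\qquad e=\frac{5mS^2}{5+m},$$

and likewise for the primed quantities. Therefore

$$\Phi\ge\Big(\frac{4K^2}{1+n}+J^2\Big)S^2+\Big(\frac{4K^2}{1+n'}+J^2\Big)S'^2-2\Omega JSS'.\tag{11}$$

The determinant of this form equals $4K^2(\Omega^2-J^2nn')/[(1+n)(1+n')]$. It remains to show that $nn'<M$.

Write $(4+m)(4+m')=16+W$. Then

$$(1-\epsilon)W=\frac{2(p+p')}{D}+\frac{K^2}{D^2}\le M-16.\tag{12}$$

Equations (10) and (12), together with $\sqrt{pp'}\ge\Omega-J$, give

$$\frac{\epsilon W}{SS'\sqrt{mm'}}\le\frac{4\Omega J}{K^2}+\frac JD\le\frac{64}{15}+2<\frac{27}{4}.$$

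On the other hand, $e\le(5+m)/4\le\frac5{16}(4+m)$ and $e(4+m)\ge4mS^2$, and similarly for $e'$. It follows that

$$\begin{aligned}16+W-nn'&=e(4+m')+e'(4+m)-ee'\\&\ge\tfrac{27}{32}\big[e(4+m')+e'(4+m)\big]\ge\tfrac{27}{4}SS'\sqrt{mm'}>\epsilon W .\end{aligned}$$

By (12), $nn'<M$, and so $\Phi>0$. The zero modes are the same as in (A), so (6) is again the unique ground state up to rotation.

For the converse, we expand to second order in the independent angles $\alpha,\beta,\phi,\psi$. To this order:

- Equation (7) is an equality.
- The Cauchy–Schwarz steps can be saturated for any given $\sigma,\delta$.
- We may set $e=e'=0$ and $m,m'=(\Omega\mp J)/2D$, so that $nn'=M$.

If $M>\Omega^2/J^2$, the form (11) is indefinite, and $\Phi<0$ for suitable arbitrarily small angles. Now replace the $\mathbf e_1$ component of (6) by

$$\mathbf e_1\,{\rm Re}(s_ie^{i\mathbf k\cdot\mathbf r})+\mathbf e_3\,{\rm Im}(s_ie^{i\mathbf k\cdot\mathbf r}),$$

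with $s$ from (4), $\rho=\rho_+$ and $\rho'=\rho_-$. All spins keep unit length. To leading order the energy per cell changes by $\Phi/2\Omega<0$. This proves (B).

For $J_d\to\infty$ the threshold becomes $J_r=2K/\sqrt{15}$. This limit also has a meaning for spin 1/2, where the ring diagonals form singlets. The first-order triplet hopping matrix is half the exchange matrix projected onto the antisymmetric dimer modes, which is the $J_d\to\infty$ limit of the problem just solved. The first-order triplet minimum therefore leaves $\mathbf Q_{1,2}$ exactly at this value of $J_r$.

**Ordering wave vector.-** We keep $J_x=J_a=0$ and $J=J_r>0$, restore $J_2$, and work in the plane $k_z=\pi$. Let $\mathcal M(\mathbf k)$ be the Hermitian matrix with diagonal $\lambda$, with $\mathcal M_{12}=\gamma$ and $\mathcal M_{43}=\gamma'$, and with entries $K$ between the two pairs. A *soft mode* is a wave vector at which $\mathcal M$ is singular while $\mathcal M\ge0$ throughout the plane.

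For classical spins, the soft mode is the Luttinger–Tisza minimum, and hence the mean-field ordering vector at the transition. For spin-1/2 tetrahedra in the RPA, $\mathcal M$ is the inverse susceptibility matrix of one tetrahedron plus the inter-tetrahedral exchange. By symmetry it has the same form, with temperature-dependent effective values of $\lambda$, $K$ and $J_2$.

*(C) Suppose $\lambda_0\equiv\lambda+J_2+2K\ge J_d+5J_r$. Then every soft mode either has $k_x,k_y\in\{0,\pi\}$ or satisfies*

$$f(\mathbf k)\equiv\sin k_x\sin k_y\,(\cos k_x-\cos k_y)<0 .\tag{13}$$

The determinant

$$\det\mathcal M=(\lambda^2-|\gamma|^2)(\lambda^2-|\gamma'|^2)-4K^2(\lambda-{\rm Re}\,\gamma)(\lambda-{\rm Re}\,\gamma')$$

is invariant under fourfold rotations of $\mathbf k$. Inserting (2), we find that its odd part under $k_x\to-k_x$ is $4JD\,f(\mathbf k)\,b(\mathbf k)$, where

$$b=\lambda^2-K^2+J_2D-J^2-D^2+2JD(\cos k_x+\cos k_y).$$

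We first show that $b>0$. Put $\lambda_E=\lambda-J_2$ and $\lambda_N=\lambda+J_2-2K$. Testing $\mathcal M\ge0$ with $(1,-1,0,0)$ at $k_x=k_y=0$ gives $\lambda_E\ge D+J$. Testing it with $(1,1,-1,-1)$ at $\mathbf Q_1$ gives $\lambda_N\ge D$. Furthermore,

$$4b\ge(\lambda_N+\lambda_E)(\lambda_0+\lambda_E)+D(\lambda_0+\lambda_N-2\lambda_E)-4(D^2+4DJ+J^2).$$

In the allowed range the right side increases with $\lambda_0$, $\lambda_N$ and $\lambda_E$. At their lower bounds it equals $DJ+2J^2>0$.

If a soft mode had $f>0$, the determinant would be negative at its mirror image, contradicting $\mathcal M\ge0$. If it has $f=0$, it lies on a mirror line of the square zone, where the even part of the determinant has zero normal derivative. The determinant is minimal there, so the normal derivative of $f$ must also vanish. This happens only for $k_x,k_y\in\{0,\pi\}$, which proves (C).

For classical spins, positivity at $\mathbf Q_1$ gives $\lambda_0\ge J_d+\Omega+2K$, so the hypothesis holds for $J_r\le5K/6$. In the RPA, $\lambda_0=1/\chi_0-2J_c-2J_z$, where $\chi_0$ is the uniform susceptibility per site of an isolated tetrahedron. The hypothesis then holds whenever ordering occurs far enough below the spin gap of the tetrahedron.

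In the classical model of (B), the zone center and the zone corner become soft at $\lambda=\max(2K-D-J,\,D+J)$ and $\lambda=\max(2K-D+J,\,D-J)$, respectively. For $J\le2D$ both values are below $D+\Omega$. Hence, if (9) fails and $J_r\le\min(2J_d,\,5K/6)$, all four special points are excluded and every soft mode obeys (13).

**Weak intra-tetrahedral coupling.-** The bonds $J_d$ and $J_r$ form alternating chains, along $(1,-2,0)$ for ions 1, 2 and along $(2,1,0)$ for ions 3, 4. We set $J_2=J_x=J_a=J_z=0$ and let $K\to0$ at fixed $J_d,J_r>0$.

*(D) The soft modes lie within $O(K)$ of the star of $\mathbf k_0=2\pi(-\frac15,\frac25,\frac12)$. The ground-state energy per cell is*

$$-2(J_d+J_r+2J_c)-\sqrt5\,K+O(K^2).$$

*To this order it is attained by a coplanar helix with wave vector $\mathbf k_0$, in which spins 1, 2 enclose 36° and spins 3, 4 enclose 108°.*

Write $\lambda=J_d+J_r+\ell$ for the smallest value satisfying (3). Then

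$$\begin{aligned}g&=\ell+J_d[1+\cos(2\alpha+k_x-k_y)]+J_r[1+\cos(2\alpha+k_y)],\\ g'&=\ell+J_d[1+\cos(2\beta+k_x+k_y)]+J_r[1+\cos(2\beta-k_x)].\end{aligned}$$

All four brackets vanish exactly when, modulo $2\pi$,

$$2\alpha=\pi-k_y,\qquad 2\beta=\pi+k_x,\qquad k_x-2k_y=2k_x+k_y=0.$$

The solutions are the zone center, where $C=0$, and the star of $\mathbf k_0$, where $|C|=\cos18^\circ\cos54^\circ=\sqrt5/4$. The helix (4) at $\mathbf k_0$ with $\rho=\rho'=1$ has the stated energy, so $\ell\ge\sqrt5K/2$.

At a soft mode $\Phi=0$ for some $\alpha,\beta$. Let $\Delta$ be the distance of $(2\alpha,2\beta,k_x,k_y)$ from the nearest of the five solutions. These are nondegenerate zeros of $g+g'-2\ell$, so

$$\ell^2+c_1\ell\Delta^2\le gg'=4K^2C^2\le K^2\big(\tfrac54+c_2\Delta\big),$$

with $c_1,c_2>0$ independent of $K$. It follows that $\Delta=O(K)$ and $\ell=\sqrt5K/2+O(K^2)$. The zone center is excluded because $2K|C|\ge\ell$. This proves (D).

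**Discussion.-** Our results separate the roles of the exchange paths found in Ref. [4]. For $J_r=J_x=J_2=0$ we have $\eta=0$, so halogen rings with $J_d>J_a$ give commensurate order however strong they are. The rings make spins antiparallel across their diagonals, and $J_c$ gives $k_z=\pi$. Both features are seen, the first approximately, in the measured structures [7]. In the model of (B) the twist is caused by $J_r$, the longest bond in Table I.

Both vectors (1) satisfy the selection rule (13). The chloride vector lies almost on the segment from $\mathbf Q_1$ to $\mathbf k_0$, whose three-quarter point is $2\pi(-0.150,0.425,\frac12)$. The measured pair angles are 13° and 70° (Cl), and 22° and 120° (Br) [7]. They have the same sense and ordering as the parameter-free values 36° and 108°.

Result (A) also shows that the eight couplings $4t^2/U$ do not give the observed helix for classical spins. With $J_d$ and $J_r$ at their values for $U=4$ eV, condition (9) fails only for $K<5.5$ meV (Cl) or $K<2.7$ meV (Br), roughly half the values in Table II. Fits of the susceptibility to isolated tetrahedra give 3.3 and 3.7 meV [1,7]. A reduction of this order is therefore plausible, although those fits neglect the inter-tetrahedral exchange.

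We have not determined the exact ground state between the threshold (9) and the limit (D). For spin 1/2, our statements are restricted to the RPA and to first order around the ring singlets. Anisotropy, the reduced ordered moments and the occasional mirror-image reflections are not explained by the present analysis.
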